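\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[On the inverse Wiegner theorem]
{On the inverse Wiegner theorem and the generic decay of Leray solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wiegner's theorem transfers an $L^2$ decay rate $(1+t)^{-\alpha}$,
$0<\alpha\le (n+2)/4$, from the Stokes flow to the Leray solutions of the
Navier--Stokes equations in $\R^n$. The converse is due to Skal\'ak and, for
all $n\ge2$ and with external forces, to Brandolese, Perusato and Zingano.
We obtain this converse in a few lines from one heat kernel estimate.
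The proof is the same in every dimension, and uses neither Wiegner's theorem
nor an energy inequality. The same estimate gives short proofs of the two
genericity theorems of Brandolese, Perusato and Zingano: algebraic decay is
exceptional, and the solutions with a given algebraic upper bound generically
obey the matching lower bound.
\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be a Leray solution of the Navier--Stokes equations in $\R^n$, and let
$v$ be the Stokes flow with the same datum and the same force. Wiegner
\cite{Wiegner} proved, under decay conditions on the force, that a bound
$\|v(t)\|_{L^2}\lesssim(1+t)^{-\alpha}$ with $0<\alpha\le(n+2)/4$ is inherited
by $u$. The opposite implication, from $u$ to $v$, is called the inverse
Wiegner theorem. Skal\'ak \cite{Skalak} established it for $n=3$ without
force. Brandolese, Perusato and Zingano \cite{BPZ} gave a simpler proof, valid
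for all $n\ge2$ and with a force. For $n\ge3$ they iterate Wiegner's estimates
of $\|u-v\|_{L^2}$, treating $n=3$, $n=4$ and $n\ge5$ separately. For $n=2$
they first derive a decay rate for $\nabla u$ and then estimate
$\|u-v\|_{L^2}$ by Duhamel's formula.

The aim of this note is to show that no estimate of $\|u-v\|_{L^2}$ is needed.
Up to the contribution of the force, $v(2t)$ equals $e^{t\Delta}v(t)$, so it is
enough to compare $u(t)$ and $v(t)$ \emph{after both have been smoothed by
$e^{t\Delta}$}. The smoothing removes the singularity of the Duhamel kernel,
and leaves
\begin{equation}\label{eq:main}
\|v(2t)\|_{L^2}\le \|u(t)\|_{L^2}
+\frac{c_n}{t^{(n+2)/4}}\int_0^t\|u(s)\|_{L^2}^2\dd s
+\int_t^{2t}\|f(s)\|_{L^2}\dd s .
\end{equation}
The inverse theorem follows by inserting the assumed decay of $u$. This is
Theorem~\ref{th:inverse}, which contains \cite[Theorem~2.1]{BPZ} and holds for
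all weak solutions.

We then reprove the two applications given in \cite{BPZ}, for the unforced
equations. The first says that \emph{the Leray solutions with algebraic decay
form a meager set} (Theorem~\ref{th:meager}; see \cite{GKL} for a related
result on distributional solutions). It becomes a consequence of the
Banach--Steinhaus theorem. The second says that \emph{a generic solution with
$\|u(t)\|_{L^2}\lesssim(1+t)^{-\alpha}$, $0<\alpha<(n+2)/4$, also satisfies
the reverse inequality} (Theorem~\ref{th:generic}). The proof in \cite{BPZ}
goes through the Littlewood--Paley description of two-sided bounds from
\cite{Brandolese}. We replace this by one explicit perturbation of the datum.
The second application also needs a case of the direct Wiegner theorem. We
prove that case too, so no nonlinear decay result is quoted.

The estimate that we use, Lemma~\ref{lem:key}, is a heat kernel version of the
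classical bound
$|\widehat u-\widehat v|(\xi,t)\le C|\xi|\int_0^t\|u(s)\|_{L^2}^2\dd s$, which
underlies Wiegner's use of Schonbek's Fourier splitting method
\cite{Schonbek,Wiegner}. The same kernel bound serves in \cite{BPZ}, for
$n=2$, on the first half of the Duhamel integral. Deriving lower bounds from
the low frequencies is also a standard idea, see e.g.\ \cite{MS}. The
simplification comes from observing that this bound alone gives the inverse
theorem.

\medskip
\noindent\textbf{Notations.}
Throughout, $n\ge2$ and
\[
\gamma=\frac{n+2}{4}\ge1 .
\]
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product of
$L^2(\R^n)$, and $L^2_\sigma$ for the space of real divergence-free fields in
$L^2(\R^n)$. The heat kernel is $G_t$, so that $e^{t\Delta}a=G_t*a$. We put
$c_n=\|\nabla G_1\|$; by scaling, $\|\nabla G_t\|=c_nt^{-\gamma}$. The symbol
$\lesssim$ denotes an inequality up to a positive factor independent of time.

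\section{The inverse Wiegner theorem}\label{sec:inverse}

For $u_0\in L^2_\sigma$ and $f\in L^1_{\rm loc}([0,\infty);L^2_\sigma)$ we
consider the problem
\begin{equation}\label{eq:NS}
u_t+u\cdot\nabla u+\nabla p=\Delta u+f,\qquad \nabla\cdot u=0,\qquad u(0)=u_0 .
\end{equation}
A \emph{weak solution} is a weakly continuous map
$u\colon[0,\infty)\to L^2_\sigma$ such that
\begin{equation}\label{eq:weak}
(u(t),\psi(t))-(u_0,\psi(0))
=\int_0^t\bigl[(u,\psi_s+\Delta\psi)+(u\otimes u,\nabla\psi)+(f,\psi)\bigr]\dd s
\end{equation}
for all $t\ge0$ and all smooth, compactly supported, divergence-free $\psi$.
Such a $u$ is bounded in $L^2$ on bounded time intervals. Hence, by density,
\eqref{eq:weak} holds for every divergence-free $\psi\in C^1([0,t];H^m)$ with
$m>n/2+1$. The \emph{Stokes flow} is
\[
v(t)=e^{t\Delta}u_0+\int_0^te^{(t-s)\Delta}f(s)\dd s .
\]

\begin{Theorem}[Inverse Wiegner]\label{th:inverse}
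Let $0<\alpha\le(n+2)/4$, and suppose that
\begin{equation}\label{eq:f}
\int_t^{2t}\|f(s)\|\dd s=O(t^{-\alpha})\qquad\text{as }t\to\infty .
\end{equation}
If a weak solution of \eqref{eq:NS} satisfies
$\|u(t)\|\lesssim(1+t)^{-\alpha}$, then $\|v(t)\|\lesssim(1+t)^{-\alpha}$.
\end{Theorem}

The proof rests on the following estimate.

\begin{Lemma}\label{lem:key}
Every weak solution satisfies, for $t\ge0$ and $\tau>0$,
\[
\bigl\|e^{\tau\Delta}\bigl(u(t)-v(t)\bigr)\bigr\|
\le c_n\tau^{-\gamma}\int_0^t\|u(s)\|^2\dd s .
\]
\end{Lemma}

\begin{proof}
Let $\phi\in L^2_\sigma$ with $\|\phi\|=1$, and take
$\psi(s)=e^{(t+\tau-s)\Delta}\phi$ in \eqref{eq:weak}. Since
$\psi_s+\Delta\psi=0$, we get
\begin{equation}\label{eq:dual}
\bigl(e^{\tau\Delta}(u(t)-v(t)),\phi\bigr)=\int_0^t(u\otimes u,\nabla\psi)\dd s .
\end{equation}
By the Cauchy--Schwarz inequality,
$\|\nabla\psi(s)\|_{L^\infty}\le\|\nabla G_{t+\tau-s}\|\le c_n\tau^{-\gamma}$.
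Also $\|u\otimes u\|_{L^1}=\|u\|^2$. Now take the supremum over $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:inverse}]
Put $R(t)=t^{-\gamma}\int_0^t\|u(s)\|^2\dd s$, and write
\[
v(2t)=e^{t\Delta}u(t)-e^{t\Delta}\bigl(u(t)-v(t)\bigr)
+\int_t^{2t}e^{(2t-s)\Delta}f(s)\dd s .
\]
Lemma~\ref{lem:key} with $\tau=t$ gives
$\|v(2t)\|\le\|u(t)\|+c_nR(t)+\int_t^{2t}\|f(s)\|\dd s$, which is
\eqref{eq:main}. If $\alpha>1/2$, then $\|u\|^2$ is integrable in time. If
$\alpha\le1/2$, we use $\|u(s)\|^2\lesssim s^{-3\alpha/2}$ and $\gamma\ge1$.
Thus, for $t\ge1$,
\begin{equation}\label{eq:R}
R(t)\lesssim t^{-\gamma}\quad\text{if }\alpha>\tfrac12,\qquad
R(t)\lesssim t^{-3\alpha/2}\quad\text{if }\alpha\le\tfrac12 .
\end{equation}
In both cases $R(t)=O(t^{-\alpha})$, so $\|v(2t)\|=O(t^{-\alpha})$ as
$t\to\infty$. Since $v$ is bounded in $L^2$ on bounded intervals, the theorem
follows.
\end{proof}

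\begin{Remark}
In \cite[Theorem~2.1]{BPZ}, $u$ is a Leray solution and the force satisfies
$\|f(t)\|\lesssim(1+t)^{-\alpha-1}$ and
$\|f(t)\|_{L^n}\lesssim t^{-\alpha-\gamma}$. The first bound implies
\eqref{eq:f}. The second bound and the energy inequality are therefore
unnecessary.
\end{Remark}

\begin{Remark}
Inequality \eqref{eq:main} also applies to the non-algebraic rates considered
in \cite{BPP}. Let $\Phi>0$ be nonincreasing on $[0,\infty)$, with
$t^{-1}\int_0^t\Phi\le\kappa\Phi(t)$ for all $t>0$. If $\|u(t)\|$ and
$\int_t^{2t}\|f(s)\|\dd s$ are $O(\Phi(t))$, then so is $\|v(t)\|$. Indeed,
$R(t)\lesssim t^{-1}\int_0^t\Phi\lesssim\Phi(t)$ for $t\ge1$, and
$\Phi(t)\le t^{-1}\int_0^{2t}\Phi\le2\kappa\Phi(2t)$.
\end{Remark}

\section{Applications}

From now on $f=0$, so that $v(t)=e^{t\Delta}u_0$. For $n\le4$, a \emph{Leray
solution} is a weak solution in $L^2((0,\infty);\dot H^1)$ such that
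\begin{equation}\label{eq:energy}
\|u(t)\|^2+2\int_s^t\|\nabla u(r)\|^2\dd r\le\|u(s)\|^2\qquad\text{for all }t\ge s,
\end{equation}
for $s=0$ and for almost every $s>0$. We call these times $s$
\emph{admissible}. For $n\ge5$, as in \cite{Wiegner,BPZ}, it is a weak solution
that is a limit (in $L^2_{\rm loc}$, and weakly in $L^2((0,\infty);\dot H^1)$)
of approximate solutions obeying \eqref{eq:energy}.

We use the classical existence theorem \cite{Leray,Kato,Wiegner}: every
$u_0\in L^2_\sigma$ is the datum of a Leray solution. For $n\ge5$ we use it in
the following form. Let $J_k$ be the convolutions with a sequence of
nonnegative mollifiers of integral one. The regularized problems
\begin{equation}\label{eq:moll}
\partial_tu_k+(J_ku_k)\cdot\nabla u_k+\nabla p_k=\Delta u_k,\qquad
\nabla\cdot u_k=0,\qquad u_k(0)=u_0
\end{equation}
have global solutions satisfying \eqref{eq:energy}, and a subsequence
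converges, weakly in $L^2$ at each time, to a Leray solution.

For $\alpha>0$, let $X_\alpha$ be the Banach space of all $a\in L^2_\sigma$
for which
\[
\|a\|_{X_\alpha}=\sup_{t\ge0}\,(1+t)^\alpha\|e^{t\Delta}a\|
\]
is finite. The norm of $\dot B^{-2\alpha}_{2,\infty}$ is equivalent to
$\sup_{t>0}t^\alpha\|e^{t\Delta}a\|$ by \cite[Theorem~2.34]{BCD}. So $X_\alpha$
is, with an equivalent norm, the space
$\dot B^{-2\alpha}_{2,\infty}\cap L^2_\sigma$ used in \cite{BPZ}.

\subsection{Algebraic bounds from below and from above}

Both bounds pass from the heat flow to the Navier--Stokes flow through
Lemma~\ref{lem:key}. We start with the lower one.

\begin{Proposition}\label{prop:lower}
Let $0<\alpha<\gamma$, and let $u$ be a weak solution with
$\|u(t)\|\lesssim(1+t)^{-\alpha}$. If
$\|e^{t\Delta}u_0\|\ge c(1+t)^{-\alpha}$ for some $c>0$ and all $t\ge0$, then
$\|u(t)\|\gtrsim(1+t)^{-\alpha}$ for all $t\ge0$.
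\end{Proposition}

\begin{proof}
For $r>t\ge0$, Lemma~\ref{lem:key} with $\tau=r$ gives
\[
c(1+2r)^{-\alpha}\le\|e^{(t+r)\Delta}u_0\|\le\|u(t)\|+c_nR(r).
\]
As $\alpha<\gamma$, \eqref{eq:R} shows that $R(r)=o(r^{-\alpha})$. So there is
$T>0$ such that $c_nR(r)\le\frac c2(1+2r)^{-\alpha}$ for $r\ge T$. Take
$r=t+T$.
\end{proof}

The upper bound is a case of Wiegner's theorem \cite{Wiegner}. It will only
serve to show that every element of $X_\alpha$ is the datum of a decaying
solution. The proof below combines a form of Fourier splitting \cite{Schonbek}
with the familiar absorption of a weighted supremum, used for $n=2$ in
\cite{BPP}.

\begin{Proposition}[Wiegner]\label{prop:upper}
If $0<\alpha<\gamma$ and $u_0\in X_\alpha$, there is a Leray solution with
datum $u_0$ such that $\|u(t)\|\lesssim(1+t)^{-\alpha}$.
\end{Proposition}

\begin{proof}
Suppose first that $n\le4$, and let $u$ be any Leray solution with datum $u_0$.
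Since $1-e^{-x}\le\sqrt x$, Plancherel's theorem gives
\begin{equation}\label{eq:split}
\|a\|\le\sqrt\tau\,\|\nabla a\|+\|e^{\tau\Delta}a\|,\qquad a\in H^1,\ \tau>0 .
\end{equation}
Fix $T>0$, put $M=\sup_{0\le t\le T}(1+t)^\alpha\|u(t)\|<\infty$, and let
$0<t\le T$. Applying \eqref{eq:energy} from admissible times increasing to
$t/2$, we get $2\int_{t/2}^t\|\nabla u\|^2\le M^2(1+t/2)^{-2\alpha}$. Hence
some admissible $s\in(t/2,t)$ satisfies
$\sqrt t\,\|\nabla u(s)\|\le2^\alpha M(1+t)^{-\alpha}$. Let
$\epsilon=2^{-\alpha-2}$ and $\tau=\epsilon^2t$. By \eqref{eq:energy},
\eqref{eq:split} and Lemma~\ref{lem:key},
\[
\|u(t)\|\le\|u(s)\|\le\epsilon\sqrt t\,\|\nabla u(s)\|
+\|e^{(s+\tau)\Delta}u_0\|+c_n\tau^{-\gamma}\int_0^t\|u(r)\|^2\dd r .
\]
Therefore
$(1+t)^\alpha\|u(t)\|\le M/4+2^\alpha\|u_0\|_{X_\alpha}+M\eta(t)$, where
\[
\eta(t)=c_n\epsilon^{-2\gamma}\,\frac{(1+t)^\alpha}{t^{\gamma}}
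\int_0^t(1+r)^{-\alpha}\|u(r)\|\dd r .
\]
We check below that $\eta(t)\to0$. Choose $T_0$ such that $\eta\le1/4$ on
$[T_0,\infty)$, and use $\|u(t)\|\le\|u_0\|$ for $t\le T_0$. This yields the
following bound, which does not depend on $T$:
\begin{equation}\label{eq:M}
M\le2^{\alpha+1}\|u_0\|_{X_\alpha}+2(1+T_0)^\alpha\|u_0\| .
\end{equation}

If $n\ge3$, then $\gamma>\max(1,\alpha)$, and for $t\ge1$
\[
\eta(t)\le C(n,\alpha)\,\|u_0\|\,t^{\max(1,\alpha)-\gamma}\log(1+t)\longrightarrow0 .
\]
In particular, $T_0$ can be chosen to depend only on $n$, $\alpha$ and
$\|u_0\|$.

If $n=2$, then $\alpha<\gamma=1$ and
$\eta(t)\lesssim\int_0^1\lambda^{-\alpha}\|u(\lambda t)\|\dd\lambda$ for
$t\ge1$. By dominated convergence it suffices to know that $\|u(t)\|\to0$.
This is classical \cite{Kato,Masuda}, and can be seen as follows. In
\eqref{eq:dual}, take $\tau=t$ and use
$(u\otimes u,\nabla\psi)=-(u\cdot\nabla u,\psi)$ and
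$\|\psi\|_{L^\infty}\le\|G_t\|\le t^{-1/2}$. Together with \eqref{eq:split},
this gives
\[
\|u(t)\|\le\sqrt t\,\|\nabla u(t)\|+\|e^{2t\Delta}u_0\|
+\frac{\|u_0\|}{\sqrt t}\int_0^t\|\nabla u(r)\|\dd r
\qquad\text{for a.e.\ }t .
\]
The middle term tends to zero. As $\|\nabla u\|\in L^2(0,\infty)$, so does the
last term, and the first one tends to zero along a sequence of admissible
times going to infinity. Then $\|u(t)\|\to0$ by \eqref{eq:energy}.

Finally, let $n\ge5$. Lemma~\ref{lem:key} holds for the solutions of
\eqref{eq:moll}, with the same proof, because
$\|J_ku_k\otimes u_k\|_{L^1}\le\|u_k\|^2$. So the argument above gives
\eqref{eq:M} for $u_k$, with $T_0$ independent of $k$. The bound passes to the
weak limit.
\end{proof}

\subsection{Genericity of the decay rates}

Let $\mathcal L$ be the set of all Leray solutions, and let $I(u)=u(0)$. As in
\cite{BPZ}, $\mathcal L$ carries the initial topology of
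$I\colon\mathcal L\to L^2_\sigma$. A solution has \emph{algebraic decay} if
$\|u(t)\|\lesssim(1+t)^{-\alpha}$ for some $\alpha>0$.

\begin{Theorem}[{\cite[Theorem~3.3]{BPZ}}]\label{th:meager}
The space $\mathcal L$ has the Baire property, and its elements with algebraic
decay form a meager subset.
\end{Theorem}

For $0<\alpha<\gamma$, let $\mathcal D_\alpha$ be the set of all
$u\in\mathcal L$ with $\|u(t)\|\lesssim(1+t)^{-\alpha}$.
Theorem~\ref{th:inverse} shows that $I$ maps $\mathcal D_\alpha$ into
$X_\alpha$. Again as in \cite{BPZ}, $\mathcal D_\alpha$ carries the initial
topology of $I\colon\mathcal D_\alpha\to X_\alpha$.

\begin{Theorem}[{\cite[Theorem~3.4]{BPZ}}]\label{th:generic}
For $0<\alpha<(n+2)/4$, $\mathcal D_\alpha$ is a Baire space. The set of all
$u\in\mathcal D_\alpha$ such that
\begin{equation}\label{eq:two}
(1+t)^{-\alpha}\lesssim\|u(t)\|\lesssim(1+t)^{-\alpha},\qquad t\ge0,
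\end{equation}
contains a dense open set, and is therefore residual.
\end{Theorem}

We need an elementary lemma, which is also used in \cite{BPZ}, and a
proposition on the heat flow.

\begin{Lemma}\label{lem:top}
Let $Y$ be a Baire space, and give a set $Z$ the initial topology of a
surjection $I\colon Z\to Y$. Then $Z$ is a Baire space. Preimages of dense
open sets are dense and open, and preimages of meager sets are meager.
\end{Lemma}

\begin{proof}
The open sets of $Z$ are the sets $I^{-1}(U)$ with $U$ open in $Y$. By
surjectivity, $I^{-1}(B)$ meets $I^{-1}(U)$ exactly when $B$ meets $U$. So
$I^{-1}(B)$ is dense exactly when $B$ is dense, and the dense open sets of $Z$
are the preimages of those of $Y$. All the claims follow, since preimages
commute with intersections and complements.
\end{proof}

\begin{Proposition}\label{prop:dense}
Let $\alpha>0$ and $m(a)=\inf_{t\ge0}(1+t)^\alpha\|e^{t\Delta}a\|$. The set
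$U_\alpha=\{a\in X_\alpha\colon m(a)>0\}$ is open and dense in $X_\alpha$.
\end{Proposition}

\begin{proof}
The set is open because $|m(a)-m(a')|\le\|a-a'\|_{X_\alpha}$. To prove density
we perturb $a\in X_\alpha$ in the direction of its own Fourier transform, so
that no cancellation can occur. Put
\[
\omega(\xi)=\frac{\widehat a(\xi)}{|\widehat a(\xi)|}\quad\text{if }\widehat a(\xi)\ne0,
\qquad
\omega(\xi)=\frac{i(-\xi_2,\xi_1,0,\dots,0)}{(\xi_1^2+\xi_2^2)^{1/2}}\quad\text{otherwise}.
\]
Almost everywhere, $|\omega|=1$, $\xi\cdot\omega=0$ and
$\omega(-\xi)=\overline{\omega(\xi)}$. Hence
$\widehat b(\xi)=|\xi|^{2\alpha-n/2}e^{-|\xi|^2}\omega(\xi)$ defines a nonzero
field $b\in L^2_\sigma$. By scaling,
$\|e^{t\Delta}b\|=\|b\|(1+t)^{-\alpha}$, so $b\in X_\alpha$. For every
$\delta>0$,
\[
|\widehat a+\delta\widehat b|=|\widehat a|+\delta|\widehat b|\ge\delta|\widehat b| .
\]
Plancherel's theorem then gives $m(a+\delta b)\ge\delta\|b\|>0$. Thus
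$a+\delta b\in U_\alpha$, and we let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:meager}]
The map $I\colon\mathcal L\to L^2_\sigma$ is onto by the existence theorem, so
$\mathcal L$ is a Baire space by Lemma~\ref{lem:top}. Each $e^{k\Delta}$ has
norm one on $L^2_\sigma$, as one sees by taking fields with Fourier support
near the origin. The operators $(\log k)e^{k\Delta}$, $k=2,3,\dots$, are
therefore not uniformly bounded. By the Banach--Steinhaus theorem, the set
\[
N=\Bigl\{a\in L^2_\sigma\colon\sup_{k\ge2}\,(\log k)\|e^{k\Delta}a\|<\infty\Bigr\}
\]
is meager. If $u$ has algebraic decay, we may lower its exponent to some
$\alpha\le\gamma$, and Theorem~\ref{th:inverse} gives $u(0)\in N$. So all these
solutions lie in $I^{-1}(N)$, which is meager by Lemma~\ref{lem:top}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:generic}]
The map $I\colon\mathcal D_\alpha\to X_\alpha$ is onto by
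Proposition~\ref{prop:upper}. By Lemma~\ref{lem:top} and
Proposition~\ref{prop:dense}, $\mathcal D_\alpha$ is a Baire space in which
$I^{-1}(U_\alpha)$ is open and dense. Every $u\in I^{-1}(U_\alpha)$ satisfies
\eqref{eq:two}, by Proposition~\ref{prop:lower}.
\end{proof}

\end{document}
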